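\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Band moves and an infinite-rank summand]{Band moves and an infinite-rank summand of knots with trivial Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Park proved that the subgroup of the smooth concordance group generated by knots with trivial Alexander polynomial has a $\Z^\infty$-summand. We give a short proof that uses only the formal properties of the invariant $\Upsilon$ and its values on torus knots. Two elementary sequences of band moves replace all Floer-theoretic information about cables and Whitehead doubles.
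\end{abstract}

\maketitle

\section{Introduction}

By the work of Freedman, a knot with trivial Alexander polynomial bounds a locally flat disk in the $4$-ball \cite{FQ}. It need not bound a smooth one, as Casson and Akbulut deduced from Donaldson's theorem (see \cite{CG}). Write $\cC$ for the smooth concordance group, $\cC_T$ for the subgroup of topologically slice knots, and $\cC_\Delta\subset\cC_T$ for the subgroup generated by knots with trivial Alexander polynomial.

Endo \cite{Endo} found a $\Z^\infty$-subgroup of $\cC_\Delta$. Free summands are harder to find, because they require homomorphisms to $\Z$. Livingston obtained summands of $\cC_\Delta$ of rank one \cite{Liv04} and then of rank three \cite{Liv08}. Hom \cite{Hom} showed that $\cC_T$ has a $\Z^\infty$-summand, and Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} reproved this with their invariant $\Upsilon$. The corresponding result for $\cC_\Delta$ is due to Kim and Park, and our purpose is to give a simpler proof of it.

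\begin{theoremalpha}[Kim--Park \cite{KP}]\label{thm:A}
The group $\cC_\Delta$ has a direct summand isomorphic to $\Z^\infty$.
\end{theoremalpha}

Denote by $D$ the untwisted positive Whitehead double of the right-handed trefoil, and by $J_{p,q}$ the $(p,q)$-cable of a knot $J$. Kim and Park compute part of $\Upsilon_{D_{n,1}}$. They use correction terms to replace $D$ by the trefoil, and then analyze the full knot Floer complex of the cabled trefoil, starting from a bordered Floer calculation. Chen \cite{Chen} proved a cabling inequality for $\Upsilon$ by comparing generators in Heegaard diagrams. This led to further proofs, by Chen and by Feller, Park and Ray \cite{FPR}. Hanselman and Watson \cite{HW} gave another, which combines their cabling formula for immersed curves with the homomorphisms of \cite{DHST}.

Each of these proofs depends on a theorem about the knot Floer homology of cables. Ours needs no such theorem, and not even the definition of $\Upsilon$. It rests on two estimates, each obtained from band moves leading to torus knots.

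\begin{theoremalpha}\label{thm:B}
Let $J$ be a knot that can be unknotted by changing $u\geq1$ positive crossings to negative ones. Then, for every $n\geq2$,
\[
\Upsilon_{J_{n,1}}\bigl(\tfrac2n\bigr)\geq-(n-1+u)\cdot\tfrac2n .
\]
\end{theoremalpha}

\begin{theoremalpha}\label{thm:C}
Let $K=D\#D$ and $n\geq2$. Then $\Upsilon_{K_{n,1}}(t)=-2nt$ for $0\leq t\leq\frac{2}{13n}$.
\end{theoremalpha}

Theorem \ref{thm:B} applies to $K$ with $u=2$. Thus $\Upsilon_{K_{n,1}}$ starts with slope $-2n$, while its average slope on $[0,\frac2n]$ is at least $-(n+1)$. It therefore has a singularity in $(0,\frac2n)$. We never need to locate this singularity or to find the change of slope there: Theorem \ref{thm:A} follows because subgroups of free abelian groups are free. In exchange, we do not exhibit a basis of the summand. The earlier proofs do, and their bases also span summands of $\cC$.

We now indicate where the ingredients come from. The homomorphisms given by changes of slope are those of \cite{OSS}, and the idea of using $(n,1)$-cables is from \cite{KP}. Arguing from formal properties and cobordisms to torus knots goes back to Rudolph \cite{Rud} and Livingston \cite{Liv04}. It was applied to cables by Van Cott \cite{VC} and to $\Upsilon$ by Feller and Krcatovich \cite{FK}, and Theorem \ref{thm:C} is a routine instance. Crossing changes in a companion have also been used before to produce twists on its cables; see for example \cite{BI}. A criterion from Chen's thesis, recorded in \cite[\S2.2]{Lee}, yields $\Z^\infty$-subgroups by comparing the initial slope of $\Upsilon$ with the bound $\Upsilon\geq-2V_0$. Our comparison is of the same kind. That criterion could also be applied to cables, through \cite{Wu}, but this requires the surgery formula for correction terms.

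The inequality of Theorem \ref{thm:B} is not itself new, since \cite{Chen} gives it without the term $u$. Our contribution is the observation that band moves alone prove it with an error $u$ independent of $n$, and that this suffices once $D$ is replaced by $D\#D$. For $D$ itself the bound misses by one, which suggests the following.

\begin{question}
Can the term $u$ in Theorem \ref{thm:B} be removed using only the properties of $\Upsilon$ listed in Proposition \ref{prop:upsilon}?
\end{question}

\section{Background on the Upsilon invariant}

Knots are oriented and surfaces are smooth. We write $g_4$ for the slice genus and $-J$ for the reversed mirror image of $J$. If $\mu$ and $\lambda$ are the meridian and the Seifert longitude of $J$, then $J_{p,q}$ is the curve of class $p\lambda+q\mu$ on the boundary of a tubular neighborhood of $J$. The $(p,q)$-cable of the unknot is the torus knot $T_{p,q}$, and $T_{p,-q}=-T_{p,q}$.

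\subsection{Properties of $\Upsilon$}
The next proposition contains everything we use from Heegaard Floer theory.

\begin{proposition}\label{prop:upsilon}
The invariant $\Upsilon$ has the following properties.
\begin{enumerate}
\item \cite[Propositions 1.4 and 1.5, Corollary 1.12]{OSS} The map $J\mapsto\Upsilon_J$ is a homomorphism from $\cC$ to the group of continuous functions on $[0,2]$. Each $\Upsilon_J$ vanishes at $0$ and is piecewise linear, with integer slopes and finitely many singularities.
\item \cite[Theorem 1.11]{OSS} For $0\leq t\leq1$, we have $|\Upsilon_J(t)|\leq t\,g_4(J)$.
\item \cite[\S2]{FK}, \cite{Wang} For coprime $2\leq p<q$ and $0\leq t\leq\frac2p$,
\[
\Upsilon_{T_{p,q}}(t)=-\tfrac12(p-1)(q-1)t.
\]
\item \cite[Proposition 6.3]{OSS}, \cite[Proposition 2.1]{FK} For $p\geq2$ and $\frac2p\leq t\leq\frac4p$,
\[
\Upsilon_{T_{p,p+1}}(t)=-2-\tfrac12p(p-3)t.
\]
\end{enumerate}
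\end{proposition}

\subsection{Band moves}
For $0<t\leq1$, define a homomorphism $\theta_t\colon\cC\to\mathbb{R}$ by
\[
\theta_t(J)=-\Upsilon_J(t)/t .
\]
Suppose that two knots $L$ and $L'$ are related by $r$ oriented band moves, where the intermediate stages may be links. The moves trace out a connected cobordism of genus $r/2$. Hence $g_4(L\#-L')\leq r/2$, and Proposition \ref{prop:upsilon}\,(2) gives
\begin{equation}\label{eq:band}
|\theta_t(L)-\theta_t(L')|\leq r/2 .
\end{equation}
Inserting or deleting a letter $\sigma_i^{\pm1}$ in a braid word is an oriented band move. We write $\delta_m=\sigma_1\cdots\sigma_{m-1}$. The closure of $\delta_m^q$ is $T_{m,q}$, and $\delta_m^m$ is the positive full twist on $m$ strands.

\section{Full twists and proof of Theorem \ref{thm:B}}

A crossing change in a knot inserts a full twist into its cables. We first prove Theorem \ref{thm:B} from the following lemma, which trades such a twist for a torus knot summand.

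\begin{lemma}\label{lem:twist}
Let $L'$ be obtained from a knot $L$ by inserting a positive full twist into $m\geq2$ parallel strands, all oriented in the same direction. Then $L'$ and $L\#T_{m-1,m}$ are related by $2(m-1)$ oriented band moves.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $\theta=\theta_{2/n}$. Since $\frac{2}{2n-1}\leq\frac2n\leq\frac4{2n-1}$, Proposition \ref{prop:upsilon}\,(4) gives
\[
\theta(T_{2n-1,2n})=n+(2n-1)(n-2)=2(n-1)^2 .
\]

Suppose that $J^+$ is obtained from a knot $J^-$ by making a negative crossing positive. This change is a positive full twist along a disk that $J^-$ crosses twice in the same direction. The twist carries a thin tubular neighborhood of $J^-$ to one of $J^+$ and preserves meridians. It raises the linking number of the knot with a longitude by $2^2=4$, so it sends $\lambda^-$ to $\lambda^++4\mu^+$. Consequently, for $q$ coprime to $n$, it sends $J^-_{n,q-4n}$ to $J^+_{n,q}$. The cable crosses the disk $2n$ times, always in the same direction. By Lemma \ref{lem:twist} with $m=2n$ and by \eqref{eq:band},
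\begin{align*}
\theta(J^+_{n,q})&\leq\theta(J^-_{n,q-4n})+2(n-1)^2+(2n-1)\\
&=\theta(J^-_{n,q-4n})+2n(n-1)+1 .
\end{align*}

Apply this to each of the $u$ crossing changes that unknot $J$, starting with $q=1$. The last cable is $T_{n,1-4un}=-T_{n,4un-1}$, on which $\theta$ equals $-(n-1)(2un-1)$ by Proposition \ref{prop:upsilon}\,(3). Therefore
\[
\theta(J_{n,1})\leq-(n-1)(2un-1)+u\bigl(2n(n-1)+1\bigr)=n-1+u .\qedhere
\]
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,thick]
\foreach \x in {0,0.4,0.8} \draw[->] (\x,-1.5)--(\x,1.5);
\draw[fill=white] (-0.2,-0.3) rectangle (1,0.3);
\node at (0.4,0) {$\gamma$};
\draw[->,thin] (1.8,0)--(3.6,0) node[midway,above] {\small $m-1$ bands};
\begin{scope}[xshift=4.6cm]
\draw[->] (0,-1.5)--(0,1.5);
\draw[rounded corners=2pt] (0.8,0.3)--(0.8,0.5)--(1.2,0.5)--(1.2,-0.5)--(0.8,-0.5)--(0.8,-0.3);
\draw[rounded corners=4pt] (0.4,0.3)--(0.4,0.7)--(1.45,0.7)--(1.45,-0.7)--(0.4,-0.7)--(0.4,-0.3);
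\draw[->,rounded corners=4pt] (0.4,-1.5)--(0.4,-0.95)--(1.75,-0.95)--(1.75,0.95)--(0.4,0.95)--(0.4,1.5);
\draw[->,rounded corners=4pt] (0.8,-1.5)--(0.8,-1.15)--(2,-1.15)--(2,1.15)--(0.8,1.15)--(0.8,1.5);
\draw[fill=white] (-0.2,-0.3) rectangle (1,0.3);
\node at (0.4,0) {$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{Turning an inserted braid into a connected summand, for $m=3$.}
\label{fig:bands}
\end{figure}

\begin{proof}[Proof of Lemma \ref{lem:twist}]
Draw $L'$ as $L$ with a box containing $\delta_m^m$ placed on $m$ upward strands. Delete the $m-1$ letters of one factor $\delta_m$, so that the box contains $\gamma=\delta_m^{m-1}$.

Next, for $i=m,m-1,\dots,2$ in turn, attach a flat band that runs around the right side of the box and joins the $i$th strand just above the box to the $i$th strand just below it. This oriented band move closes up the $i$th strand of $\gamma$ and lets the $i$th strand of $L$ bypass the box; see Figure \ref{fig:bands}. After these $m-1$ moves we have $L$ with the closure of $\gamma$ tied into its first strand. That closure is $T_{m,m-1}=T_{m-1,m}$.
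\end{proof}

\section{Braids and proof of Theorem \ref{thm:C}}

We use the slice-Bennequin inequality for $\Upsilon$ \cite[\S3]{FK}. Its proof, which follows Rudolph \cite{Rud}, is short enough to include.

\begin{lemma}\label{lem:bennequin}
If a knot $L$ is the closure of a braid with $b\geq2$ strands and exponent sum $w$, then $\theta_t(L)\geq\frac12(w-b+1)$ for $0<t\leq\frac2b$.
\end{lemma}

\begin{proof}
Delete the negative letters from a word for the braid. Then insert positive letters until the word is $\delta_b^q$ for some large $q$ coprime to $b$. Each step is a band move that raises the exponent sum by one, so there are $q(b-1)-w$ steps. By \eqref{eq:band} and Proposition \ref{prop:upsilon}\,(3),
\[
\theta_t(L)\geq\tfrac12(b-1)(q-1)-\tfrac12\bigl(q(b-1)-w\bigr)=\tfrac12(w-b+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Rudolph \cite[\S2, Lemma 2 and the example after it]{Rud} presents $D$ as the closure of a $7$-strand braid that is a product of $8$ conjugates of positive generators. Two copies of this braid, placed side by side with one strand in common, present $K=D\#D$ with $13$ strands and exponent sum $16$.

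Replace each strand by $n$ parallel strands. The new braid has exponent sum $16n^2$. Its closure is the cable link $K_{n,16n}$, because the original diagram has writhe $16$. Multiplying by $\delta_n^{1-16n}$ on the first $n$ strands gives a braid for $K_{n,1}$, with $13n$ strands and exponent sum
\[
16n^2+(n-1)(1-16n)=17n-1 .
\]
Lemma \ref{lem:bennequin} now gives $\theta_t(K_{n,1})\geq2n$ for $0<t\leq\frac2{13n}$.

Conversely, $K_{n,1}$ bounds a surface of genus $2n$, made of $n$ parallel copies of a genus two Seifert surface for $K$ joined by $n-1$ bands. So $\theta_t(K_{n,1})\leq2n$ by Proposition \ref{prop:upsilon}\,(2).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $K=D\#D$ and $n\geq2$. Untwisted doubles have trivial Alexander polynomial, so $\Delta_{K_{n,1}}(x)=\Delta_D(x^n)^2=1$ and $K_{n,1}$ represents an element of $\cC_\Delta$. Changing one positive crossing in the clasp unknots $D$, so Theorem \ref{thm:B} applies to $K$ with $u=2$. Together with Theorem \ref{thm:C}, it gives
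\[
\theta_{2/n}(K_{n,1})\leq n+1<2n=\theta_{2/(13n)}(K_{n,1}).
\]
Thus $\Upsilon_{K_{n,1}}$ is not linear on $[0,\frac2n]$, and it has a singularity $t_n\in(0,\frac2n)$.

Let $\phi_t(J)$ be the right slope minus the left slope of $\Upsilon_J$ at $t$. By Proposition \ref{prop:upsilon}\,(1), these numbers define a homomorphism
\[
\phi=(\phi_t)\colon\cC\longrightarrow\bigoplus_{0<t<1}\Z .
\]
The group $F=\phi(\cC_\Delta)$ is a subgroup of a free abelian group, so it is free. It is countable because $\cC$ is. A finitely generated subgroup of the direct sum involves only finitely many coordinates, whereas $\phi_{t_n}(K_{n,1})\neq0$ and the positive numbers $t_n$ tend to $0$. Hence $F$ is not finitely generated, and $F\cong\Z^\infty$. Since $F$ is free, the surjection $\cC_\Delta\to F$ splits:
\[
\cC_\Delta\cong(\cC_\Delta\cap\ker\phi)\oplus\Z^\infty .\qedhere
\]
\end{proof}

\begin{remark}
The last paragraph applies to any subgroup of $\cC$ that contains infinitely many of the knots $K_{n,1}$. In particular, it also proves Hom's theorem that $\cC_T$ has a $\Z^\infty$-summand. Moreover, the first singularity of $\Upsilon_{K_{n,1}}$ lies in $[\frac{2}{13n},\frac2n)$. These intervals are disjoint for $n=13,13^2,13^3,\dots$, so the corresponding knots have linearly independent images in $F$.
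\end{remark}

\end{document}
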